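\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{setspace}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\onehalfspacing

\title{A Short Proof of the Curse of Informedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender holds $n$ noisy observations of a state and shows one of them to a receiver whose preferences differ from hers. Haghtalab, Immorlica, Lucier, Mobius and Mohan proved that, as $n$ grows, the equilibrium variance of her message diverges if the noise has heavy tails and vanishes if it has light tails. We give a short, elementary proof of both statements under weaker tail conditions. In equilibrium the sender aims at a target and misses it by a fixed amount on average. With heavy tails, \textit{near misses cancel}, so this average must come from large misses. With light tails, the variance at every target is controlled by the \textit{largest gap} between neighboring observations, and this gap vanishes. Neither argument requires knowing where the target lies.
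\end{abstract}

\newpage

\begin{quote}
The plural of anecdote is data.\\
\emph{-- attributed to Raymond Wolfinger}
\end{quote}

\section{Introduction}\label{sec:introduction}

A home buyer asks his agent what a house is worth, and she answers by pointing to one recent sale nearby. She would like him to bid a little more than he otherwise would, so she picks a sale on the high side. He expects this and discounts it. Is he better served by an agent who knows of ten sales or by one who knows of ten thousand?

\citet{HILMM}, henceforth HILMM, model this kind of exchange and find that the answer depends on the tails of the distribution from which the examples, or \textit{anecdotes}, are drawn. With light tails, a very well-informed sender reveals the state almost exactly. With heavy tails, her message becomes arbitrarily noisy, however small the conflict of interest. They name the second outcome the \textit{curse of informedness}. The dichotomy is their main theorem (Theorem~6, in Section~5.2 of their paper), and our purpose is to prove it simply.

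\subsection{Summary of Results}

In equilibrium the sender reports the anecdote nearest to a target. Call the signed distance $Z$ from the target to that anecdote her \textit{miss}. All that we need from the game is the condition
\[
\E[Z]=\Delta,
\]
where $\Delta\neq0$ is the difference between the players' ideal actions. Theorem~\ref{thm:main} follows from two estimates, each of which holds for all targets at once.

\paragraph{Heavy Tails.}
For every $b>0$,
\begin{equation}\label{eq:split}
|\E[Z]|\;\le\;\bigl|\E[Z\,\one\{|Z|\le b\}]\bigr|+\frac{\E[Z^2]}{b}.
\end{equation}
The first term on the right tends to zero: near a central target the anecdotes are dense, and near a remote target the density is flat, so left and right misses cancel. Hence $\liminf\E[Z^2]\ge b|\Delta|$ in equilibrium, and $b$ is arbitrary.

\paragraph{Light Tails.}
Let $G_n$ be the largest gap between neighbors among $n$ anecdotes. Two independent senders with the same target pick anecdotes that are typically only a few places apart in their pooled sample. This gives
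\[
\var(Z)\le 3\,\E[G_{2n}^2].
\]
The right side tends to zero because gaps in the center fill up, while a large hazard rate keeps gaps in the tails short.

\subsection{Related Work}

The model and the theorem are due to HILMM. Their game combines the preferences of \citet{CS} with verifiable messages in the tradition of \citet{Grossman} and \citet{Milgrom}. In related work, \citet{DOS} compare the highest observations of a large sample with randomly chosen ones, and use extreme value theory to determine how much they reveal in the limit.

The only earlier proof of the theorem that we know is the original one. For heavy tails, HILMM first show that equilibrium offsets $r$ diverge (their Proposition~6). They then work on a window of growing width $r^\tau$, amplify Chebyshev's inequality into a stretched-exponential bound on the chance of leaving that window, and estimate the mean inside it by integration by parts. We keep their central observation, that opposite misses cancel where the density is flat. Inequality \eqref{eq:split} lets us apply it on a fixed window, which removes all of the steps just listed. For light tails, HILMM differentiate the variance with respect to the offset (in the proof of their Proposition~5) in order to pass to the sample maximum, and then estimate the moments of the maximum around its median. Our argument needs neither monotonicity in the offset nor the distribution of the maximum.

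The light-tail argument draws instead on the literature on order statistics. \citet{BT} bound the variance of an order statistic by an adjacent spacing, using the inequality of \citet{ES}, and bound spacings through the hazard rate, using the representation of \citet{Renyi}. We adapt this plan to the point nearest a target, whose rank is random, and prove both steps directly without assuming a monotone hazard rate. The connection between thin tails and vanishing maximal spacings is classical; \citet{Deheuvels} characterizes almost sure convergence. Finally, our proof that an equilibrium exists is a tilted form of the centroid argument of \citet{Lloyd}. We use these works as sources of ideas and assume none of their results.

\section{The Anecdote Game}\label{sec:model}

This section recalls the game of HILMM in the case covered by their theorem and reduces its equilibria to one equation.

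\subsection{Model Setup}

\paragraph{Preferences.}
There is a state $\theta\in\reals$, and a receiver chooses an action $a\in\reals$. His loss is $(a-\theta-M_R)^2$ and the sender's loss is $(a-\theta-M_S)^2$. The constants $M_R$ and $M_S$ are commonly known, and $\Delta=M_R-M_S$.

\paragraph{Information.}
The sender has \textit{foresight}, meaning that she observes $\theta$. She also holds $n\ge2$ anecdotes $x_i=\theta+\epsilon_i$, with errors $\epsilon_i$ drawn independently from $F$. The distribution $F$ has a density $f$ that is positive on an open interval $D$, possibly unbounded, and zero elsewhere. As in HILMM, $\E|\epsilon_i|<\infty$. The receiver knows $n$ and $F$, and forms posteriors from a flat (diffuse) prior on $\theta$.

\paragraph{Equilibrium.}
The sender reveals one anecdote $x$, after which the receiver acts. Following HILMM, an \textit{equilibrium} is a translation invariant perfect Bayesian equilibrium. That is, the receiver plays $x+\sigma$ for a constant \textit{shift} $\sigma$, the sender's choice commutes with a common translation of the state and anecdotes, and each strategy is a best response to the other.

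\subsection{Characterizing Equilibria}

The \textit{targeting scheme with offset} $r\in\reals$ reveals the anecdote nearest to $\theta+r$. Ties have probability zero. We write the revealed anecdote as
\[
x=\theta+r+Z_{n,r}.
\]
Thus the miss $Z_{n,r}$ is whichever of $\epsilon_1-r,\dots,\epsilon_n-r$ is smallest in absolute value, and the variance of the revealed anecdote given the state is $\var(Z_{n,r})$. This variance is finite, since $Z_{n,r}^2\le|\epsilon_1-r|\,|\epsilon_2-r|$.

\begin{proposition}[HILMM]\label{prop:eq}
The equilibria are exactly the pairs consisting of a targeting scheme with offset $r$ and the shift $M_S-r$, where
\begin{equation}\label{eq:eq}
\E[Z_{n,r}]=\Delta .
\end{equation}
In equilibrium the receiver's expected loss is $\var(Z_{n,r})$ and the sender's is $\var(Z_{n,r})+\Delta^2$. An equilibrium exists for every $n\ge2$ and every $\Delta$.
\end{proposition}
\noindent Appendix~\ref{app:model} gives a proof for completeness. The sender aims at the message that would induce her ideal action. The receiver is content with his shift only if her average miss moves the action from her ideal point to his.

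\section{Experts with Heavy and Light Tails}\label{sec:experts}

We now fix $F$ and $\Delta$ and let $n$ grow. The \textit{hazard rate} is $\lambda(x)=f(x)/(1-F(x))$ in the right tail and $\lambda(x)=f(x)/F(x)$ in the left tail. HILMM consider the following two classes of distributions.

\begin{definition}\label{def:strong}
Suppose that $\lambda(x)=u(x)|x|^{\alpha-1}$ for all large $|x|$, where $u$ is positive and $|x|^{\beta}u'(x)/u(x)\to0$ for some $\beta>0$. Then $F$ has \emph{strong heavy tails} if $0\le\alpha<1$ and $u$ is bounded above, and \emph{strong light tails} if $\alpha>1$ and $u$ is bounded away from zero.\footnote{HILMM impose the condition for all large $|x|$ but display only the right-tail formula. As their symmetric examples require, it is mirrored on the left. One heavy tail would not suffice for the theorem. If $D=(0,\infty)$ and $\Delta>0$, then for large $n$ the offset $\E[\min_i\epsilon_i]-\Delta$ is negative and solves \eqref{eq:eq}, so the sender reveals the minimum, whose variance vanishes.}
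\end{definition}

\noindent We will use only one consequence of each definition.
\begin{itemize}
\item[(H)] $D=\reals$, $f$ is differentiable for large $|x|$, and $f'(x)/f(x)\to0$ as $|x|\to\infty$.
\item[(L)] $\lambda(x)\to\infty$ at each unbounded end of $D$.
\end{itemize}

\begin{theorem}\label{thm:main}
Fix $\Delta\ne0$, and for each $n$ let $r_n$ be the offset of any equilibrium with $n$ anecdotes.
\begin{enumerate}
\item[(a)] If $F$ satisfies \textup{(H)}, and in particular if it has strong heavy tails, then $\var(Z_{n,r_n})\to\infty$.
\item[(b)] If $F$ satisfies \textup{(L)}, and in particular if it has strong light tails, then $\var(Z_{n,r_n})\to0$.
\end{enumerate}
\end{theorem}
\noindent The proofs for this section are in Appendix~\ref{app:experts}. Table~\ref{tab:examples} shows that (H) and (L) are strictly weaker than the conditions of Definition~\ref{def:strong}.

\begin{table}[ht]
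\caption{Tail conditions for five anecdote distributions}\label{tab:examples}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Density, up to a constant & $\lambda(x)$ as $|x|\to\infty$ & Type\\
\hline
$(1+|x|)^{-3}$ & $\sim2/|x|$ & (H), strong heavy tails\\
$\exp(-|x|/\log(e+|x|))$ & $\sim1/\log|x|$ & (H) only\\
$\exp(-|x|)$ & $1$ & neither (H) nor (L)\\
$\exp(-|x|\log(e+|x|))$ & $\sim\log|x|$ & (L) only\\
$\exp(-x^2/2)$ & $\sim|x|$ & (L), strong light tails\\
\hline
\end{tabular}
\end{table}

Both parts use the fact that anecdotes fill up any bounded part of the support. For a compact interval $I$, let $L_n(I)$ be the length of the longest open subinterval of $I$ that contains none of $\epsilon_1,\dots,\epsilon_n$.

\begin{lemma}\label{lem:fill}
If $I$ lies in the closure of $D$, then $\E[L_n(I)^2]\to0$.
\end{lemma}

\subsection{Heavy Tails: Near Misses Cancel}

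Under (H), misses of bounded size eventually contribute almost nothing to the mean, wherever the sender aims.

\begin{lemma}\label{lem:cancel}
Assume \textup{(H)}. For every $b>0$,
\[
\sup_{r\in\reals}\;\bigl|\E[Z_{n,r}\,\one\{|Z_{n,r}|\le b\}]\bigr|\longrightarrow0 .
\]
\end{lemma}
\noindent The reason is that the odds of missing by $z$ rather than by $-z$ are $f(r+z):f(r-z)$, whatever the value of $n$. These odds are nearly even for remote targets, and Lemma~\ref{lem:fill} handles the other targets. Part (a) of the theorem then follows from \eqref{eq:split}.

\subsection{Light Tails: Gaps Close}

Recall that $G_n$ is the largest distance between consecutive points when $\epsilon_1,\dots,\epsilon_n$ are sorted. The next bound needs no tail condition.

\begin{lemma}\label{lem:pool}
For every $n\ge2$ and every $r\in\reals$, we have $\var(Z_{n,r})\le3\,\E[G_{2n}^2]$.
\end{lemma}
\noindent Figure~\ref{fig:pool} shows the idea. Deal $2n$ anecdotes at random to two senders and move outward from the target. The first anecdote we meet is one sender's choice. Until we reach the other sender's choice, each further anecdote is hers with probability at least one half.

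\begin{figure}[ht]
\caption{Two senders (solid and hollow) with a common target}\label{fig:pool}
\centering
\begin{tikzpicture}
\fill[black!10] (3,-0.3) rectangle (7,0.3);
\draw (0,0) -- (10.2,0);
\draw[dashed] (5,-0.3) -- (5,0.8) node[above] {$r$};
\foreach \c in {1.6,4.2,5.4,6.3}{\fill (\c,0) circle[radius=0.12];}
\foreach \c in {0.5,3,8.2,9.6}{\draw[fill=white] (\c,0) circle[radius=0.12];}
\draw[-stealth,thick] (5.4,-0.9) node[below] {$r+Z$} -- (5.4,-0.2);
\draw[-stealth,thick] (3,-0.9) node[below] {$r+Z'$} -- (3,-0.2);
\end{tikzpicture}
\end{figure}

\begin{lemma}\label{lem:gap}
Assume \textup{(L)}. Then $\E[G_n^2]\to0$.
\end{lemma}
\noindent Where the hazard rate is at least $K$, the $k$th gap from the outside is stochastically dominated by an exponential variable of rate $kK$. The expected squares of these gaps therefore sum to $O(1/K^2)$, however many there are. Lemma~\ref{lem:fill} again handles the center. Lemmas~\ref{lem:pool} and~\ref{lem:gap} together give part (b).

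\section{Conclusion}\label{sec:conclusion}

The two halves of the theorem have different sources. With light tails every targeting scheme becomes precise, so incentives play no part and the convergence is uniform in $\Delta$. With heavy tails incentives enter through one equation: the sender must miss her target by $\Delta$ on average, and an expert can do so only if she sometimes misses by a great deal.

\paragraph{Extensions.}
Like the original theorem, ours assumes foresight. Without it the target depends on the anecdotes themselves, so the two senders of Lemma~\ref{lem:pool} would aim at different points and the odds formula behind Lemma~\ref{lem:cancel} would change. We leave that case open.

\begin{thebibliography}{99}

\bibitem[Boucheron and Thomas(2012)]{BT}
Boucheron, St\'ephane, and Maud Thomas. 2012. ``Concentration Inequalities for Order Statistics.'' \emph{Electronic Communications in Probability} 17. arXiv:1207.7209.

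\bibitem[Crawford and Sobel(1982)]{CS}
Crawford, Vincent P., and Joel Sobel. 1982. ``Strategic Information Transmission.'' \emph{Econometrica} 50(6): 1431--1451.

\bibitem[Deheuvels(1984)]{Deheuvels}
Deheuvels, Paul. 1984. ``Strong Limit Theorems for Maximal Spacings from a General Univariate Distribution.'' \emph{Annals of Probability} 12(4): 1181--1193.

\bibitem[Di~Tillio et~al.(2021)]{DOS}
Di Tillio, Alfredo, Marco Ottaviani, and Peter Norman S{\o}rensen. 2021. ``Strategic Sample Selection.'' \emph{Econometrica} 89(2): 911--953.

\bibitem[Efron and Stein(1981)]{ES}
Efron, Bradley, and Charles Stein. 1981. ``The Jackknife Estimate of Variance.'' \emph{Annals of Statistics} 9(3): 586--596.

\bibitem[Grossman(1981)]{Grossman}
Grossman, Sanford J. 1981. ``The Informational Role of Warranties and Private Disclosure about Product Quality.'' \emph{Journal of Law and Economics} 24(3): 461--483.

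\bibitem[Haghtalab et~al.(2022)]{HILMM}
Haghtalab, Nika, Nicole Immorlica, Brendan Lucier, Markus Mobius, and Divyarthi Mohan. 2022. ``Communicating with Anecdotes.'' arXiv:2205.13461. Result numbers refer to the revised version. Extended abstract in \emph{ITCS 2024}, LIPIcs 287, 57:1--57:2. An earlier version is ``Persuading with Anecdotes,'' NBER Working Paper 28661, 2021.

\bibitem[Lloyd(1982)]{Lloyd}
Lloyd, Stuart P. 1982. ``Least Squares Quantization in PCM.'' \emph{IEEE Transactions on Information Theory} 28(2): 129--137.

\bibitem[Milgrom(1981)]{Milgrom}
Milgrom, Paul R. 1981. ``Good News and Bad News: Representation Theorems and Applications.'' \emph{Bell Journal of Economics} 12(2): 380--391.

\bibitem[R\'enyi(1953)]{Renyi}
R\'enyi, Alfr\'ed. 1953. ``On the Theory of Order Statistics.'' \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 4: 191--231.

\end{thebibliography}

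\newpage
\appendix

\section{Proofs for Section \ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
Write $Z_r=Z_{n,r}$. Given a shift $\sigma$, put $r=M_S-\sigma$. Revealing $x_i$ costs the sender $(\epsilon_i-r)^2$, so her best response is the targeting scheme with offset $r$. The receiver then sees $x=\theta+r+Z_r$, where the law of $Z_r$ does not depend on $\theta$. Under the flat prior his posterior for $\theta$ is the law of $x-r-Z_r$ with $x$ held fixed, so his best action is $x-r-\E[Z_r]+M_R$. This equals $x+\sigma$ exactly when $\E[Z_r]=\Delta$. The action taken is $\theta+M_S+Z_r$, so the sender loses $Z_r^2$ and the receiver loses $(Z_r-\Delta)^2$. Taking expectations gives the stated losses.

For existence, let $\Phi(r)=\E[Z_r^2]+2\Delta r$. This function is continuous because $|Z_r|$ is square integrable and $1$-Lipschitz in $r$. It tends to infinity with $|r|$ because $\E|Z_r|\ge|r|-\E\max_i|\epsilon_i|$. Let $r$ minimize $\Phi$. The error nearest to $r$ is still available at offset $r+t$, so $Z_{r+t}^2\le(Z_r-t)^2$ and
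\[
0\le\Phi(r+t)-\Phi(r)\le t^2-2t\,(\E[Z_r]-\Delta)\qquad\text{for all }t\in\reals .
\]
Choosing $t=\E[Z_r]-\Delta$ shows that $\E[Z_r]=\Delta$.
\end{proof}

\section{Proofs for Section \ref{sec:experts}}\label{app:experts}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Cut $I$ into $m$ equal cells. Each has positive probability under $F$. So, with probability tending to one, every cell contains an error and $L_n(I)\le2|I|/m$. Since $L_n(I)\le|I|$ always, $\limsup_n\E[L_n(I)^2]\le(2|I|/m)^2$. Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
The miss $Z=Z_{n,r}$ equals $z$ when one error is at $r+z$ and the others are farther from $r$. Its density is therefore
\[
f(r+z)\,w(z),\qquad\text{where } w(z)=n\Pr\bigl(|\epsilon_1-r|>|z|\bigr)^{n-1}\text{ is even.}
\]
Fix $\eta>0$. By (H) and the mean value theorem applied to $\log f$, there is a $T$ such that $|f(r-z)/f(r+z)-1|\le\eta$ whenever $|r|>T$ and $0\le z\le b$. For $|r|>T$ and every $n$, this gives
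\begin{align*}
\bigl|\E[Z\,\one\{|Z|\le b\}]\bigr|
&=\left|\int_0^b z\,\bigl(f(r+z)-f(r-z)\bigr)\,w(z)\,dz\right|\\
&\le\eta b\int_0^b f(r+z)\,w(z)\,dz\;\le\;\eta b .
\end{align*}
Now let $|r|\le T$ and put $I=[-T-b,T+b]$. If $|Z|\le b$, the open interval between $r$ and $r+Z$ lies in $I$ and contains no error. Hence $\E[|Z|\,\one\{|Z|\le b\}]\le\E[L_n(I)]$, a bound that does not depend on $r$ and tends to zero by Lemma~\ref{lem:fill}. The supremum in the statement is thus at most $\eta b$ for large $n$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (heavy tails)]
We first check that strong heavy tails imply (H). The density is positive for all large $|x|$, so $D=\reals$. In the right tail $f(x)=u(x)x^{\alpha-1}(1-F(x))$, and so
\[
\frac{f'(x)}{f(x)}=\frac{u'(x)}{u(x)}+\frac{\alpha-1}{x}-u(x)x^{\alpha-1}\longrightarrow0 .
\]
The left tail is the mirror image.

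Now assume (H), write $Z=Z_{n,r_n}$, and fix $b>0$. Since $|Z|\le Z^2/b$ when $|Z|>b$, the equilibrium condition \eqref{eq:eq} and Lemma~\ref{lem:cancel} give
\[
|\Delta|\;\le\;\bigl|\E[Z\,\one\{|Z|\le b\}]\bigr|+\frac{\E[Z^2]}{b}
\;=\;o(1)+\frac{\var(Z)+\Delta^2}{b}.
\]
Thus $\liminf_n\var(Z_{n,r_n})\ge b|\Delta|-\Delta^2$. Let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
Draw $2n$ errors and, independently, split them uniformly at random into two groups of $n$. The misses $Z$ and $Z'$ of the two groups are independent copies of $Z_{n,r}$, so $\var(Z_{n,r})=\frac12\E[(Z-Z')^2]$.

List the $2n$ errors by increasing distance from $r$, and let $J\le n$ be the length of the initial run of entries from a single group. The two groups select entries $1$ and $J+1$. The first $J+1$ entries are all the errors in some interval centered at $r$, so they are consecutive on the line. Hence $|Z-Z'|\le J\,G_{2n}$.

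The list is independent of the split, so $J$ is independent of the errors, and
\[
\Pr(J\ge j)=\prod_{i=1}^{j-1}\frac{n-i}{2n-i}\le2^{1-j}\qquad(1\le j\le n).
\]
Therefore $\E[J^2]\le\sum_{j\ge1}(2j-1)2^{1-j}=6$, and $\var(Z_{n,r})\le\frac12\E[J^2]\,\E[G_{2n}^2]\le3\,\E[G_{2n}^2]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Fix $K>0$. By (L) there is an interval $I=[s,t]$ in the closure of $D$ such that $f\ge KF$ to the left of $s$ and $f\ge K(1-F)$ to the right of $t$. (At a finite end of $D$, take the endpoint itself.) Then $e^{Ky}(1-F(y))$ is nonincreasing for $y\ge t$, that is,
\begin{equation}\label{eq:decay}
1-F(y+z)\le e^{-Kz}\,(1-F(y))\qquad(y\ge t,\ z\ge0).
\end{equation}

Let $y_1>\dots>y_N$ be the errors above $t$, and put $y_{N+1}=t$. Condition on $N$ and take $k\le N$. Given also $y_{k+1}$, the $k$ errors above $y_{k+1}$ are distributed as independent draws from $F$ conditioned to exceed $y_{k+1}$. By \eqref{eq:decay}, all of them exceed $y_{k+1}+z$ with probability at most $e^{-kKz}$. Consequently
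\[
\E\bigl[(y_k-y_{k+1})^2\mid N\bigr]\le\int_0^\infty2z\,e^{-kKz}\,dz=\frac{2}{k^2K^2}.
\]
Let $G^+$ be the largest of the differences $y_k-y_{k+1}$, with $G^+=0$ if $N=0$. Summing over $k$ gives $\E[(G^+)^2]\le4/K^2$. The same bound holds for the analogous quantity $G^-$ to the left of $s$.

The points $s$ and $t$ cut any gap between consecutive errors into at most three pieces, so $G_n\le G^-+L_n(I)+G^+$. Hence
\[
\E[G_n^2]\le3\left(\frac{8}{K^2}+\E[L_n(I)^2]\right).
\]
Let $n\to\infty$, using Lemma~\ref{lem:fill}, and then let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (light tails)]
Strong light tails imply (L), because $u(x)|x|^{\alpha-1}\to\infty$ when $\alpha>1$ and $u$ is bounded away from zero. Under (L), Lemmas~\ref{lem:pool} and~\ref{lem:gap} give
\[
\sup_{r\in\reals}\var(Z_{n,r})\le3\,\E[G_{2n}^2]\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
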